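\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\newcommand\C{{\mathbb C}}
\newcommand\Z{{\mathbb Z}}
\newcommand\DD{{\mathbb D}}
\newcommand\TT{{\mathbb T}}
\newcommand\NN{{\mathcal N}}
\newcommand\bt{{\mathbf t}}
\newcommand\ep{\varepsilon}

\begin{document}
\title[Polynomials of binomial type]{On the zero attractor of polynomials of binomial type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the limiting distribution of the linearly scaled zeros of every
polynomial sequence of binomial type with a convergent generating function.
Nothing is assumed about the singularities of that function. The limit is always
attained along a subsequence. It is attained along a set of degrees of density
one unless the monodromy contains a rotation of finite order. Unlike the Szeg\H{o}
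curve, the zero attractor can have interior points. The same method applies to the
Faber polynomials of any continuum whose exterior map has a boundary singularity.
\end{abstract}

\maketitle

\section{Introduction}

In 1924 Szeg\H{o} \cite{szego} discovered that the zeros of the Taylor polynomials
of $e^z$, once divided by the degree, settle on the curve $|ze^{1-z}|=1$, $|z|\le1$.
Goh and Boyer \cite{gb} showed that two rotated arcs of this curve and a real segment
attract the scaled zeros of the Euler polynomials. They later treated the Appell
polynomials generated by $e^{yt}/g(t)$, where $g$ is entire and has a zero \cite{bg}.
In \cite{gb} they proposed the same study for the polynomials of binomial type of
Mullin and Rota \cite{mr},
\[
e^{yD(t)}=\sum_{n\ge0}\phi_n(y)\frac{t^n}{n!},
\]
with $D$ a polynomial.

In this paper $D$ is \emph{any} convergent power series with $D(0)=0$ and $D'(0)\ne0$.
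This is the widest class for which linear scaling makes sense: by (\ref{qn}) below,
if the zeros of $\phi_n(nx)$ stay bounded, then $D$ converges. Earlier work on such
zeros concerns explicit generating functions \cite{cft,elbert,km} or polynomials whose
zeros are all real \cite{jkm}. For a general $D$ the saddle point method is not
available, since a natural boundary may stop the contour before it reaches a saddle.

Let $\nu_n$ be the probability measure with mass $1/n$ at each zero of $\phi_n(nx)$.
By the \emph{zero attractor} we mean the set of accumulation points of these zeros.
The role of Szeg\H{o}'s map $ze^{1-z}$ is taken by
\[
w=te^{-xD(t)} .
\]
Solve this equation for $t$ near $0$ and write $D(t)=D_x(w)$. Let $R(x)$ be the radius
of convergence of $D_x$, and put
\begin{equation}\label{mu}
U(x)=-\log R(x),\qquad \mu_D=\frac1{2\pi}\Delta U .
\end{equation}
Call a prime $p$ \emph{resonant} if $D(e^{2\pi i/p}t)$ is an analytic continuation of
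$D(t)$ along some closed path. There is no such prime when $D'$ is single valued, for
instance when $D$ is a polynomial or has its circle of convergence as natural boundary.

Our main result, Theorem \ref{main}, says that $\mu_D$ is a compactly supported
probability measure with two properties:

\smallskip
{\leftskip=12pt
\noindent a) For every $D$, a subsequence of $\nu_n$ converges to $\mu_D$.

\noindent b) If no prime is resonant, then $\nu_n\to\mu_D$ along a set of integers of
density one. If finitely many are resonant, the same holds among the integers
divisible by none of them.

}
\smallskip

\noindent
Neither the resonant primes nor the exceptional set of density zero can be left out
(Proposition \ref{sharp}). The support of $\mu_D$ belongs to the attractor, and it can
contain a disc (Proposition \ref{disc}). We do not describe the accumulation points
outside this support.

The proof also applies to the Faber polynomials of a continuum whose exterior map has a
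boundary singularity. Their zeros accumulate on the whole boundary, by a theorem of
Ullman \cite{ullman}. Kuijlaars and Saff \cite{ks} found a subsequence with the equilibrium
distribution when the interior is connected, and Mi\~na-D\'{\i}az \cite{md} dropped
connectedness for a class of piecewise analytic boundaries. Theorem \ref{faber} needs
neither hypothesis, and it gives density one in the absence of resonance.

The upper bound for $|\phi_n(nx)|^{1/n}$ is elementary. The difficulty is to exclude
exponential cancellation. Section 2 moves the problem to a point $x$ where $D_x$ has some
boundary regularity. Section 3 shows that cancellation for a set of degrees of positive
density produces long gaps, common to the Taylor series of all powers of $D_x$.
Section 4 shows that such gaps force either analytic continuation or resonance.

We write $[t^n]f$ for a Taylor coefficient, $B(a,\rho)$ for an open disc, $\DD=B(0,1)$
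and $\TT=\partial\DD$. Hartogs' lemma and the compactness properties of (pluri)subharmonic
functions are used freely; see \cite{horm}.

\section{A Generalization of the Szeg\H{o} Curve}

Let $T$ be the inverse function of $D$. Then $D_x$ is the inverse of $T(\zeta)e^{-x\zeta}$,
so $(D_x)_h=D_{x+h}$. Lagrange's formula gives
$[w^n]D_x^j=\frac jn[\zeta^{n-j}]e^{nx\zeta}(\zeta/T(\zeta))^n$. Hence
\begin{equation}\label{qn}
q_n(x):=[w^n]D_x(w)=\frac1n[\zeta^{n-1}]\,e^{nx\zeta}\Big(\frac{\zeta}{T(\zeta)}\Big)^n
\end{equation}
is a polynomial of degree $n-1$ with leading coefficient $D'(0)^nn^{n-1}/n!$, and
\begin{equation}\label{taylor}
q_n(x+h)=\sum_{j=1}^n\frac{(nh)^{j-1}}{j!}\,[w^n]D_x^j=\frac1{nh}[w^n]e^{nhD_x(w)} .
\end{equation}
In particular $\phi_n(nx)=n!\,nx\,q_n(x)$. Put $u_n=\frac1n\log|q_n|$, so that
$U=\limsup u_n$.

The numbers $\omega$ for which $\omega T$ is a continuation of $T$ along a closed path
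form a group. Inverse germs can be continued together along paths that avoid critical
points. So $p$ is resonant exactly when $e^{2\pi i/p}$ lies in this group. It follows
that $D$ and $D_x(cw)$, $c\neq0$, have the same resonant primes.

\begin{proposition}\label{pot}
The function $U$ is subharmonic, and $\mu_D$ is a probability measure with compact support.
The sequence $u_n$ is precompact in $L^1_{\rm loc}$, and each of its subharmonic limits is
at most $U$. For large $|x|$ and all $n$ we have $|q_n(x)|\le(C|x|)^n$.
\end{proposition}

\begin{proof}
Rescaling $t$ adds a constant to $u_n$ and $U$, so we may take $D'(0)=1$.
If $|D_x|\le K$ on $|w|\le\rho<R(x)$, then (\ref{taylor}) gives
$|q_n(x+h)|\le K\rho^{-n}e^{nK|h|}$. Thus the $u_n$ are locally uniformly bounded above and
$U$ is upper semicontinuous. The choice $x=0$, $\rho=1/|h|$ gives the last assertion.
By the value of the leading coefficient, the mean of $u_n$ over $|x|=\rho$ is at least
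$1+\log\rho+o(1)$. This proves precompactness. By Fatou's lemma $U$ is subharmonic, with
mean at least $1+\log\rho$. Hartogs' lemma shows that the limits are at most $U$.

For large $x$ let $t_*=x^{-1}+O(x^{-2})$ solve $xtD'(t)=1$. The function
$\theta\mapsto\Re(xD(t_*e^{i\theta}))$ is $C^2$-close to $\cos\theta$ and is stationary at
$0$, so its maximum is at $0$. Cauchy's estimate gives
$U(x)\le\Re(xD(t_*))-\log|t_*|$. The right side is harmonic and has mean $1+\log\rho$ over
$|x|=\rho$. Hence equality holds for large $x$, which proves the claim about $\mu_D$.
\end{proof}

\begin{lemma}\label{transfer}
Let $D$ be holomorphic in $\DD$ and Lipschitz in $\overline\DD$ near $t_1\in\TT$. If
$w(t)=te^{-xD(t)}$ maps the radius $[0,t_1]$ into $|w|<R(x)$, then $D$ is holomorphic
at $t_1$.
\end{lemma}

\begin{proof}
The identity $D(t)=D_x(w(t))$ persists along the radius and in $\overline\DD$ near $t_1$.
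There $\Psi(w(t))=t$, where $\Psi(w)=we^{xD_x(w)}$. Since $w(t)$ is Lipschitz,
$\Psi'(w(t_1))\ne0$. So $D=D_x\circ\Psi^{-1}$ near $t_1$.
\end{proof}

\begin{proposition}\label{contact}
Suppose that $U(0)=0$ and that $U(x)\le V(x):=\Re(bx)+A|x|^2$ for all $x$, with $A>0$.
Then $D$ is continuous on $\overline\DD$, the function $(D-b)^6$ is Lipschitz there, and $D$
is holomorphic at every point of $\TT$ outside
\[
S=\{t\in\TT: D(t)=b\}.
\]
\end{proposition}

\begin{proof}
By Proposition \ref{pot} there is $K$ with $U(x+h)\le V(x)+K|h|$ for $|x|\le1$ and all $h$.
Fix such an $x$ and $\eta>0$. Hartogs' lemma for bounded $h$, and Proposition \ref{pot}
for large $h$, give
\[
|q_n(x+h)|\le C e^{n(V(x)+\eta+K|h|)}\qquad\text{for all }n,h .
\]
Take $h=y/n$ in (\ref{taylor}) and sum over $n$. For each $w$ with $|w|<e^{-V(x)-\eta}$ we
obtain $|e^{yD_x(w)}|\le1+C'|y|e^{K|y|}$ for all $y\in\C$. Hence $|D_x|\le K$ on
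$|w|<e^{-V(x)}$, and therefore $|q_n(x)|\le Ke^{nV(x)}$ for $|x|\le1$.

For $|y|=\sqrt n$ this yields
$|[t^n]e^{y(D-b)}|=|ye^{-by}q_n(y/n)|\le Ke^A\sqrt n$. Extracting the coefficient of $y^6$,
we get $[t^n](D-b)^6=O(n^{-5/2})$. So $(D-b)^6$ is Lipschitz on $\overline\DD$. It follows
that $D$ is continuous on $\overline\DD$ and Lipschitz near each $t_1\in\TT\setminus S$.

For such a point take $x=\tau\,\overline{(D(t_1)-b)}$ with $\tau>0$ small. Then
\[
\log\rho-\Re\big(x(D(\rho t_1)-b)\big)+A|x|^2<0\qquad(0<\rho\le1).
\]
Indeed, the middle term dominates the last one when $\rho$ is near $1$, and the first term
dominates elsewhere. Thus $|w(t)|<e^{-V(x)}\le R(x)$ on $[0,t_1]$, and Lemma \ref{transfer}
applies.
\end{proof}

\section{A Decomposition for the Taylor Coefficients}

Throughout this section $D$ satisfies the hypotheses of Proposition \ref{contact}. We also
assume that there are $c,\delta>0$ and a set $\NN$ of positive upper density such that
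\begin{equation}\label{small}
|q_n(x)|\le e^{-cn}\qquad(|x|\le\delta,\ n\in\NN).
\end{equation}
Write $c_n(g)=[t^n]g(D(t))$. Let $\|g\|_L$ be the supremum of a holomorphic function $g$ on
$B(0,L)$. Put $K=\max_{\overline\DD}|D|$ and $L=2\max(1,Ke^{c/\delta})$.

Let $n\in\NN$. For $j\le\delta n$, (\ref{taylor}) and Cauchy's estimate give
$|[t^n]D^j|\le j!(n\delta)^{1-j}e^{-cn}\le e^{-cn}$. For $j>\delta n$ we have
$|[t^n]D^j|\le K^j\le(L/2)^je^{-cn}$. Hence
\begin{equation}\label{cn}
|c_n(g)|\le e^{-cn}\|g\|_L\qquad(n\in\NN).
\end{equation}

We use Szemer\'edi's theorem \cite{szem} in its standard averaged form. \emph{If $\NN$ has
positive upper density and $m\ge1$, then for some $h\geq1$ the set of $n$ with
$n,n+h,\dots,n+mh\in\NN$ has positive upper density.}

\begin{lemma}\label{finite}
The set $S$ is finite.
\end{lemma}

\begin{proof}
We first show that $D$ has bounded valence in $\DD$. For $\zeta\neq0$ let
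$C_n(\zeta)=[t^n](\zeta-D(t))^{-1}$, a polynomial in $1/\zeta$. Suppose that the solutions
of $D(t)=\zeta$ in $|t|\le\rho<1$ are simple points $t_1,\dots,t_m$ of $|t|<\rho$. The
residue theorem gives
\begin{equation}\label{res}
C_n(\zeta)=\sum_{l=1}^m\frac{t_l^{-n-1}}{D'(t_l)}+
\frac1{2\pi i}\oint_{|t|=\rho}\frac{t^{-n-1}\,dt}{\zeta-D(t)} .
\end{equation}
Fix $m$. Choose $h$ and infinitely many $n$ with $n,n+h,\dots,n+2mh\in\NN$, and put
\[
H_n(\zeta)=\det\big(C_{n+(i+j)h}(\zeta)\big)_{0\le i,j<m}.
\]
For small $\zeta$ and a small $\rho$, (\ref{res}) writes this matrix as the sum of a matrix
of rank one and a matrix holomorphic at $\zeta=0$. So $H_n$ has a pole of order at most
$n+2mh$ at $0$. On $|\zeta|=2L$ we have $H_n=O(e^{-cmn})$ by (\ref{cn}). By the maximum
principle, for each fixed $\zeta$ with $0<|\zeta|<2L$,
\begin{equation}\label{hankel}
H_n(\zeta)=O\big(e^{-cmn}(2L/|\zeta|)^n\big).
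\end{equation}

Now suppose that some value is taken at least $m$ times in $\DD$. Two distinct local branches
of $D^{-1}$ cannot have identical moduli. Otherwise $D(\omega t)\equiv D(t)$ for some
$\omega\ne1$ in $\TT$, which contradicts $D'(0)\ne0$. So we can find a nearby value $\zeta\ne0$
and $\rho<1$ for which (\ref{res}) holds with $|t_1|<\dots<|t_m|<\rho$. Then $|H_n(\zeta)|$ is
asymptotic to a positive constant times $|t_1\cdots t_m|^{-n}$. The constant contains the
square of the Vandermonde determinant of the $t_l^{-h}$.

The smallest preimage of any value satisfies $|t_1|\le C_0|\zeta|$, with $C_0$ depending only
on $D$. So (\ref{hankel}) gives $e^{cm}\le2LC_0$, and the valence of $D$ is bounded.

Thus $f=(D-b)^6$ has some finite valence $v$. It has a Lipschitz constant $\Lambda$ and
vanishes on $S$. We finish with a length--area argument from the theory of multivalent
functions \cite{hayman}. Take $s$ points $t_l\in S$ and disjoint sectors
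\[
\{t_l(1-\rho e^{i\theta}):0<\rho\le\rho_0,\ |\theta|\le\pi/4\}\subset\DD,
\]
with $|f|\ge\ep_0>0$ on their outer arcs. Let $E=\{\ep<|f|<\ep_0\}$. On each radius of each
sector, $|f|$ passes from at most $\ep$ at $\rho=\ep/\Lambda$ to at least $\ep_0$. The
Cauchy--Schwarz inequality on these radii gives
\[
\frac{\pi s}2\log^2\frac{\ep_0}\ep\le\log\frac{\Lambda\rho_0}\ep\iint_E\Big|\frac{f'}f\Big|^2
\le2\pi v\,\log\frac{\Lambda\rho_0}\ep\,\log\frac{\ep_0}\ep .
\]
Letting $\ep\to0$, we find $s\le4v$.
\end{proof}

Write $S=\{t_1,\dots,t_s\}$. Let $d$ be the least common multiple of the orders of those
ratios $t_k/t_l$ which are roots of unity. The next proposition turns scattered small
coefficients into long gaps. It interpolates the coefficients by entire functions of small
exponential type, as in the work of P\'olya \cite{polya}.

\begin{proposition}\label{gaps}
Suppose that $\NN\cap(r+d\Z)$ has positive upper density. Then there are $\ep,\kappa>0$ and
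infinitely many $N$ such that, for all $g$,
\begin{equation}\label{gap}
|c_n(g)|\le e^{-\kappa N}\|g\|_L\qquad\big(N<n\le(1+\ep)N,\ n\equiv r\bmod d\big).
\end{equation}
\end{proposition}

\begin{proof}
Choose $h$ so that the set $\NN'$ of those $n$ with $n,n+h,\dots,n+sh\in\NN\cap(r+d\Z)$ has
positive upper density. The measures $X^{-1}\sum_{n\in\NN'}\delta_{n/X}$ have a nonzero vague
limit with bounded density along some sequence $X\to\infty$. Rescale at a Lebesgue point
where this density is positive. We obtain $\rho\in(0,1)$ and a sequence of integers $N$ such
that, for each small $\ep$ and all large $N$,
\begin{equation}\label{dense}
\#\{n\in\NN':|n-N|\le\ep N\}\ge\rho\ep N .
\end{equation}
If the proposition fails, then along a subsequence there are $g_N$ with $\|g_N\|_L\le1$ and
$n_N=N+o(N)$ with $n_N\equiv r \bmod d$, such that $|c_{n_N}(g_N)|\ge e^{-o(N)}$.

Fix a small $\eta>0$, to be specified in terms of $S$, $h$ and $\rho$ only. In Cauchy's integral
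for $c_n(g_N)$, push the part of $\TT$ outside the arcs $|\arg(t/t_l)|\le\eta$ out to a circle
$|t|=e^{\kappa_0}$. Here $\kappa_0>0$ is so small that $|D|<L$ on the new contour. The part of
the contour near $t_l$ contributes
\[
t_l^{-n}\cdot\frac1{2\pi i}\int(t/t_l)^{-n}g_N(D(t))\frac{dt}t ,
\]
and in this integral $n$ may be replaced by a complex variable. Group the $t_l$ according to
the value of $t_l^d$, and pick a representative $\tau_k$ of each group. We get the decomposition
\begin{equation}\label{decomp}
c_n(g_N)=\sum_k\tau_k^{-n}G_k(n)+O(e^{-\kappa_0n})\qquad(n\equiv r\bmod d).
\end{equation}
The functions $G_k$ are entire, depend on $N$, and satisfy $|G_k(z)|\le e^{\eta|\Im z|}$ for
$\Re z\ge0$. No ratio of two different $\tau_k$ is a root of unity.

After passing to a subsequence, each $G_k$ is of one of two kinds. Either
$|G_k|\le e^{-\kappa_1N}$ on $B(N,\kappa_1N)$ for some $\kappa_1>0$, or
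$|G_k|\ge e^{-o(N)}$ at some point $N+o(N)$. Let $G_1,\dots,G_m$ be those of the second kind.
Then $m\ge1$ by the choice of $g_N$. Put
\[
W(z)=\det\big(\tau_k^{-jh}G_k(z+jh)\big)_{0\le j<m,\ 1\le k\le m}.
\]
By (\ref{cn}) and (\ref{decomp}), the columns are almost dependent at points of $\NN'$. So there
is $\kappa_2>0$ with $|W(n)|\le e^{-\kappa_2N}$ for $n\in\NN'\cap B(N,\kappa_2N)$.

Fix a small $\ep<\kappa_2/5$, and interpolate $W$ at the $J$ points counted in (\ref{dense}).
The nodes are distinct integers. So on $B(N,\ep N)$ the moduli of the Lagrange basis polynomials
have sum at most $(4\ep N)^{J-1}/(J-1)!\le e^{4\ep N}$. Hermite's remainder formula on the circle
$|z-N|=5\ep N$ bounds the interpolation error by $Ce^{5s\eta\ep N}2^{-J}$. Hence
\begin{equation}\label{Wup}
|W(z)|\le C\exp\big((5s\eta-\rho\log2)\ep N\big),\qquad z\in B(N,\ep N).
\end{equation}

On the other hand, for $k\le m$ the subharmonic function
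$(\eta\ep N)^{-1}\log|G_k(N+\ep N\xi)|$ is at most $5$ on $|\xi|<5$, and at least $-1$ at some
point of $|\xi|<1$. Therefore this function and its gradient have $L^1$ norms on $|\xi|<2$
bounded by an absolute constant. The gradient has length $|G_k'/G_k|/\eta$. By averaging, there
is $z\in B(N,\ep N)$ such that, for every $k\le m$,
\[
|G_k(z)|\ge e^{-C_1\eta\ep N},\qquad
\int_0^{sh}\Big|\frac{G_k'}{G_k}(z+u)\Big|\,du\le C_1\eta ,
\]
where $C_1$ depends only on $s$ and $h$. At this point $W(z)/\prod G_k(z)$ differs by $O(\eta)$
from the nonzero Vandermonde determinant of the $\tau_k^{-h}$. For small $\eta$ we get
$|W(z)|\ge C^{-1}e^{-sC_1\eta\ep N}$, and this contradicts (\ref{Wup}).
\end{proof}

\section{A Gap Theorem for the Powers of a Series}

A single power series can have long gaps and a natural boundary. The situation is different
when the gaps are shared by all of its powers.

\begin{theorem}\label{gapthm}
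Let $D$ have radius of convergence $1$, with $D(0)=0$, $D'(0)\ne0$ and $|D|\le L/2$ in $\DD$.
Suppose that \eqref{gap} holds for some $d,r,\ep,\kappa$ and infinitely many $N$. Then there is
$\omega\ne1$ with $\omega^d=\omega^r=1$ such that $D(\omega t)$ is an analytic continuation of
$D(t)$ along a closed path.
\end{theorem}

The proof uses three known theorems.
\begin{itemize}
\item[(i)] (Bedford and Taylor \cite{bt}.) Let $W$ be the upper limit of a locally bounded
sequence of plurisubharmonic functions, and let $W^*$ be its upper semicontinuous
regularization. Then the set $\{W<W^*\}$ is pluripolar.
\item[(ii)] (Shcherbina \cite{shch}.) A continuous function on a plane domain is holomorphic
if its graph is pluripolar.
\item[(iii)] (Rad\'o.) A continuous function on a plane domain is holomorphic if it is
holomorphic off its zero set.
\end{itemize}

We show that the partial sums of $g(D)$, regarded as functionals of $g$, are almost supported on
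boundedly many points, even slightly outside $\DD$. These points carry weights which are
conserved as $t$ moves. The points of nonzero weight trace out the continuation of $D$.

\begin{proof}
\emph{Step 1: approximate recurrences.} For each $N$ as in (\ref{gap}) define linear functionals
\[
\ell_t(g)=\sum_{0\le n\le N,\ n\equiv r\bmod d}c_n(g)\,t^n,\qquad
\ell'_t(g')=\frac{\partial}{\partial t}\ell_t(g).
\]
Put $\sigma=\kappa/(1+\ep)$, $\lambda=(\kappa-\sigma)/2$, $M=\lambda N$ and
$\Omega=B(0,e^{\lambda/4})$. For $t\in\Omega$ both functionals have norm $O(N^2e^{M/4})$.
For $|t|\le e^{-\sigma}$, (\ref{gap}) gives
\begin{equation}\label{inside}
\ell_t(g)=\frac1d\sum_{\omega^d=1}\omega^{-r}g(D(\omega t))+O(Ne^{-\kappa N})\|g\|_L ,
\end{equation}
and the formula obtained by differentiating in $t$ holds with the same error.

Fix $m_0>2d\kappa/\lambda$, and let $\|h_j\|_L\le1$. The determinant
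$\det\big(\ell_t((\zeta/L)^ih_j)\big)_{0\le i,j<m_0}$ is a polynomial in $t$ of degree at most
$m_0N$. On $|t|=e^{-\sigma}$ it is $O(N^{m_0}e^{-(m_0-d)\kappa N})$, because the main term of
(\ref{inside}) contributes a matrix of rank at most $d$. On $\Omega$ the bound increases by at
most the factor $e^{m_0(\sigma+\lambda/4)N}$. So the determinant is $O(e^{-m_0M})$ on $\Omega$.

Consequently, for each $t\in\Omega$, all the vectors $(\ell_t((\zeta/L)^ih))_{i<m_0}$ with
$\|h\|_L\le1$ lie within $O(e^{-M})$ of one hyperplane through $0$. To see this, choose $m_0$
of them successively, each as far as possible from the span of its predecessors. Thus some
polynomial $P$ of degree less than $m_0$ and of unit coefficient norm satisfies
$\ell_t(Ph)=O(e^{-M})\|h\|_L$. Factors $1-\zeta/a$ of $P$ with $|a|>2L$ can be absorbed into $h$.
The same argument applies to $\ell'_t$.

Let $m=2m_0$, and let $\mathcal K$ be the compact set of monic polynomials of degree $m$ with
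all roots in $|\zeta|\le2L$. We multiply the two polynomials together and add roots at $0$. This
gives $Q=Q_{N,t}\in\mathcal K$ with
\[
|\ell_t(Qh)|+|\ell'_t(Qh)|=O(e^{-M})\|h\|_L ,
\]
uniformly in $t\in\Omega$. For $|t|\le e^{-\sigma}$ we make the explicit choice
$Q=\zeta^{m-d}\prod_\omega(\zeta-D(\omega t))$. From now on $\|g\|$ means $\|g\|_{3L}$.
Division by $Q$ gives, for every polynomial $g$,
\begin{equation}\label{mod}
\ell_t(g)=\ell_t(g\bmod Q)+O(e^{-M})\|g\|,
\end{equation}
and likewise for $\ell'_t$.

\smallskip
\emph{Step 2: clusters and weights.} Fix a free ultrafilter on the set of our integers $N$. All
limits in $N$ are taken along it. The \emph{rate} of a sequence $(y_N)$ is
$\lim M^{-1}\log|y_N|$. A uniformly bounded sequence of (pluri)subharmonic functions $v_N$ has a
(pluri)subharmonic limit $v$ in $L^1_{\rm loc}$. By Hartogs' lemma and the submean inequality,
\begin{equation}\label{hartogs}
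v(\xi)=\max\{\lim v_N(\xi_N):\ \lim\xi_N=\xi\}.
\end{equation}

Let $\bt=(t_N)$ be a sequence in $\Omega$. The roots of $Q=Q_{N,t_N}$ converge to the points of a
finite set $Z(\bt)$. Accordingly $Q=\prod_{a\in Z(\bt)}Q_a$, where the roots of $Q_a$ tend to $a$.
The isomorphism
\begin{equation}\label{crt}
\C[\zeta]/(Q)\cong\bigoplus_{a\in Z(\bt)}\C[\zeta]/(Q_a)
\end{equation}
and its inverse are bounded in the monomial bases. So (\ref{mod}) becomes
\[
\ell_{t_N}(g)=\sum_{a\in Z(\bt)}\ell_a(g)+O(e^{-M})\|g\| ,
\]
where $\ell_a$ is a functional on $\C[\zeta]/(Q_a)$ whose norm $|\ell_a|$ has rate at most $1/4$.
For each fixed $\rho>0$, Hermite's interpolation formula gives
\begin{equation}\label{local}
|\ell_a(g)|\le C_\rho|\ell_a|\sup_{B(a,\rho)}|g| .
\end{equation}
The same formula shows that, for a fixed polynomial $p$ and $k=\lceil\alpha M\rceil$ with
$\alpha>0$, multiplication by $p^k$ on $\C[\zeta]/(Q_a)$ has a norm of rate at most
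$\alpha\log|p(a)|$. If $p(a)\ne0$, the norm of its inverse has rate at most $-\alpha\log|p(a)|$.

We decompose $\ell'_{t_N}$ in the same way. Call $a$ \emph{faint} if $|\ell_a|$ and $|\ell'_a|$
both have rate less than $-1/2$. The \emph{weight} $w(\bt,a)$ is the class of the sequence
$\ell_a(1)$ in the additive group of complex sequences modulo those of rate less than $-1/4$. It
is $0$ if $a$ is faint, and we set it equal to $0$ if $a\notin Z(\bt)$. A point $t\in\Omega$ is
regarded as a constant sequence. Put
\[
Y(t)=\{a: w(t,a)\ne0\}.
\]
By (\ref{inside}), for small $t\ne0$ the set $Y(t)$ consists of the $d$ distinct points
$D(\omega t)$, with the respective weights $\omega^{-r}/d$.

\smallskip
\emph{Step 3: the clusters cannot jump.} We claim that for each $t_0\in\Omega$ there is a finite
set $X$ with the following property. For every $\rho>0$ there is a disc about $t_0$ such that, for
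all sequences $\bt$ in this disc, the points of $Z(\bt)$ at distance at least $\rho$ from $X$ are
faint.

Fix $\alpha_0>0$ with $\alpha_0\log\|p\|\le1/16$ for all $p\in\mathcal K$. For $p\in\mathcal K$,
$0<\alpha\le\alpha_0$ and $k=\lceil\alpha M\rceil$, consider the subharmonic functions
\[
v_N^{p,\alpha}(t)=\frac1M\log\max_{i<m}
\big\{e^{-M},\ |\ell_t(p^k\zeta^i)|,\ |\ell'_t(p^k\zeta^i)|\big\}
\]
and their limit $v^{p,\alpha}$. We have $p\equiv p-Q$ modulo $Q$, so
$\|p^k\zeta^i\bmod Q\|\le C(C\|p-Q\|)^k$. By (\ref{mod}), there is a neighborhood of $p$ in
$\mathcal K$, depending on $\alpha$, such that $v_N^{p,\alpha}(t)\le-7/8$ whenever $Q_{N,t}$ lies
in it and $N$ is large.

Suppose that every $p\in\mathcal K$ admits some $\alpha$ with $v^{p,\alpha}(t_0)>-3/4$. Finitely
many of the corresponding neighborhoods cover $\mathcal K$. We then have finitely many subharmonic
functions, each larger than $-3/4$ at $t_0$, whose minimum is at most $-7/8$ almost everywhere.
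This is impossible, since a bounded subharmonic function is approximately continuous at every point.

So there is $p$ with $v^{p,\alpha}(t_0)\le-3/4$ for all $\alpha\le\alpha_0$. Let $X$ be its set of
roots. Given $\rho<1$, choose $\alpha$ with $\alpha m\log(1/\rho)<1/8$. Take a closed disc about
$t_0$ on which $v^{p,\alpha}<-5/8$. For $\bt$ in this disc, (\ref{hartogs}), (\ref{mod}) and
(\ref{crt}) show that the norms of $\ell_a(p^k\,\cdot)$ and $\ell'_a(p^k\,\cdot)$ have rate at most
$-5/8$. If $a$ is at distance at least $\rho$ from $X$, then $|p(a)|\ge\rho^m$. Inverting the
multiplication by $p^k$, we see that $a$ is faint. This proves the claim. In particular
$Y(t_0)\subset X$.

\smallskip
\emph{Step 4: the weights are conserved.} Let $t_0$ and $X$ be as in Step 3, and let $a\in X$. We
claim that, for all small $\rho$ and all $\bt$ in the corresponding disc,
\begin{equation}\label{conserve}
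\sum_{a'\in B(a,\rho)}w(\bt,a')=w(t_0,a).
\end{equation}
Take a polynomial $P$ equal to $1$ at $a$ and to $0$ on the rest of $X$. Put
\[
E=\sum_{j>k}\binom{2k+1}{j}P^j(1-P)^{2k+1-j},\qquad k=\lceil\alpha M\rceil .
\]
Fix $\alpha$ so small that $\|E\|$ and $\|E'\|$ have rate at most $1/8$. Then, if $\rho$ is small
enough, $|E-1|\le e^{-M}$ on $B(a,3\rho)$, and $|E|\le e^{-M}$ on the discs of radius $3\rho$ about
the other points of $X$.

Apply (\ref{local}) to the points of $Z(\bt)$ within $\rho$ of $X$. The remaining points are faint,
so they contribute terms of rate less than $-3/8$. It follows that $\ell_{t_N}(E)$ represents the
left side of (\ref{conserve}), and that $\ell'_{t_N}(E')$ has rate at most $-3/8$. The sequence $\bt$
is arbitrary, so the supremum of $|\partial_t\ell_t(E)|$ over the disc has rate at most $-3/8$.
Therefore $\ell_{t_N}(E)$ and $\ell_{t_0}(E)$ have the same class, which is (\ref{conserve}).

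\smallskip
\emph{Step 5: the set $\{(t,a):a\in Y(t)\}$ is pluripolar.} For a square matrix $H$ with singular
values $\sigma_i$, let
\[
\Theta(H)=\frac1M\sum_i\log^+(e^{M/2}\sigma_i)
=\frac1M\log\max_{j\ge0}\big\|{\textstyle\bigwedge^j}(e^{M/2}H)\big\| .
\]
This is a plurisubharmonic function of $H$. It changes by $o(1)$ if we add a matrix of norm
$O(e^{-M/2})$, or if we multiply by a bounded matrix with bounded inverse. For small $\alpha\ge0$,
$k=\lceil\alpha M\rceil$ and $(t,z)\in\Omega\times B(0,3L)$, put
\[
W_{\alpha,N}(t,z)=\Theta\Big(\big(\ell_t((\zeta-z)^k\zeta^{i+j})\big)_{0\le i,j<m}\Big),
\qquad W_\alpha=\lim W_{\alpha,N}.
\]
The function $W_0$ depends only on $t$.

By (\ref{mod}), the matrix here equals $H(\Gamma-z)^k$ up to an error $O(e^{-M/2})$. In this
expression $H$ is the matrix of the form $(g,h)\mapsto\ell_t(gh\bmod Q)$, and $\Gamma$ is the matrix
of multiplication by $\zeta$ modulo $Q$. We have $\|\Gamma-z\|\le C$ and
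$\|(\Gamma-z)^{-1}\|\le C/|Q(z)|$. Integrating first in $z$, we find
$\|W_\alpha-W_0\|_{L^1}\le C\alpha$. So $W=\limsup_{j\to\infty}W_{2^{-j}}$ equals $W_0$ almost
everywhere, and $W^*=W_0$.

Now let $a\in Y(t_0)$ and $\alpha>0$. By (\ref{hartogs}) there are $(t_N,z_N)\to(t_0,a)$ with
$\lim W_{\alpha,N}(t_N,z_N)=W_\alpha(t_0,a)$. By (\ref{conserve}), $w(\bt,a)\ne0$. In the basis given
by (\ref{crt}), both $H$ and $\Gamma$ are block diagonal. The block of $H$ that belongs to $a$ has the
entry $\ell_a(1)$, so it contributes at least $1/4$ to $\lim\Theta(H)$. After multiplication by
$(\Gamma-z_N)^k$ its norm has rate $-\infty$, so it contributes nothing. The other blocks gain at most
$C\alpha$. Using (\ref{hartogs}) for $W_0$, we get
\[
W_\alpha(t_0,a)\le W_0(t_0)-\tfrac14+C\alpha .
\]
Hence $W<W^*$ at $(t_0,a)$, and (i) applies.

\smallskip
\emph{Step 6: conclusion.} Let $O$ be the set of $t\in\Omega$ at which $Y(t)$ has the largest number
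of points. If $t_0\in O$ and $t$ is near $t_0$, then by (\ref{conserve}) each small disc about a point
of $Y(t_0)$ contains a point of $Y(t)$. By maximality it contains exactly one, and the weight is
unchanged. So $O$ is open, and over $O$ the set $Y$ is locally a union of disjoint continuous graphs
$a_j(t)$ with constant weights. By Step 5 and (ii), the $a_j$ are holomorphic.

The discriminant $\prod_{i\ne j}(a_i-a_j)$ is holomorphic and nonzero on $O$. It tends to $0$ at each
boundary point $t_0$ of $O$ in $\Omega$. Otherwise there would be $t\in O$ arbitrarily near $t_0$ at
which the $a_j(t)$ are uniformly separated. By Step 3 they would lie near distinct points of $X$, and
these points would have nonzero weights by (\ref{conserve}). That would put $t_0$ in $O$. By (iii),
the discriminant extended by $0$ is holomorphic in $\Omega$. So $\Omega\setminus O$ is discrete.

Therefore $D$, which is the branch of $Y$ of weight $1/d$ singled out near $0$, continues along every
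path in $O$. Its continuations are bounded by $2L$ and keep the weight $1/d$. If they were single
valued, $D$ would be holomorphic in $\Omega$, contrary to hypothesis. So along some closed path $D(t)$
continues to $D(\omega t)$, with $\omega^d=1$ and $\omega\ne1$. Comparison of the weights gives
$\omega^{-r}=1$.
\end{proof}

\section{The Zero Attractor}

We return to an arbitrary convergent series $D$ with $D(0)=0$ and $D'(0)\ne0$. An integer is
\emph{prime to} a set of primes if none of them divides it.

\begin{proposition}\label{key}
Let $B$ be an open disc, and let $a<\sup_BU$. Put
\[
\NN(B,a)=\{n:\ |q_n|\le e^{an}\text{ on }B\}.
\]
Then there is a finite set $P$ of resonant primes such that the elements of $\NN(B,a)$ prime to $P$
have density zero.
\end{proposition}

\begin{proof}
We may assume that $\NN=\NN(B,a)$ has positive upper density. Take $x_1\in B$ with $U(x_1)>a$. For
large $A$, the upper semicontinuous function $U(x)-A|x-x_1|^2$ attains its maximum over $\C$ at a
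point $x_0\in B$, and $U(x_0)\ge U(x_1)$.

Replace $D$ by $D_{x_0}(R(x_0)w)$. This replaces $q_n(x)$ by $R(x_0)^nq_n(x_0+x)$ and leaves the
resonant primes unchanged. Now the hypotheses of Proposition \ref{contact} hold, and so does
(\ref{small}) with $c=U(x_0)-a$.

Let $d$ be as in Section 3, and let $P$ be the set of resonant primes dividing $d$. Suppose that $\NN$
has positive upper density in the class $r\bmod d$. Proposition \ref{gaps} and Theorem \ref{gapthm}
provide $\omega\ne1$ with $\omega^d=\omega^r=1$. Any prime dividing the order of $\omega$ is resonant
and divides both $d$ and $r$. So this class contains no integer prime to $P$.
\end{proof}

\begin{theorem}\label{main}
Let $D$ be any convergent power series with $D(0)=0$ and $D'(0)\ne0$, and let $\mu_D$ be the
probability measure \eqref{mu}.

\noindent{\rm (a)} For each weak neighborhood $\mathcal V$ of $\mu_D$ there is a finite set $P$ of
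resonant primes such that $\nu_n\in\mathcal V$ for all $n$ prime to $P$, apart from a set of density zero.

\noindent{\rm (b)} A subsequence of $\nu_n$ converges weakly to $\mu_D$. In particular, the support of
$\mu_D$ is contained in the zero attractor.

\noindent{\rm (c)} If there are only finitely many resonant primes, then $\nu_n\to\mu_D$ as $n\to\infty$
through the integers prime to them, apart from a set of density zero. If there are none, then
$\nu_n\to\mu_D$ along a set of density one.
\end{theorem}

\begin{proof}
List as $\NN_1,\NN_2,\dots$ the sets $\NN(B,a)$ for which $a<\sup_BU$ and the center, the radius and $a$
are rational. Consider a sequence $n\to\infty$ with only finitely many terms in each $\NN_i$. Let $u$ be
a subharmonic limit of $u_n$ along it. By Hartogs' lemma, $\sup_{\overline B}u\ge a$ for each of the
listed pairs. Shrinking $B$ to a point and using upper semicontinuity, we get $u\ge U$. By Proposition
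\ref{pot}, $u=U$. Thus $u_n\to U$ in $L^1_{\rm loc}$ along the sequence. Since
$\nu_n=\frac1{2\pi}\Delta u_n+\frac1n\delta_0$ and $\mu_D$ has mass one, $\nu_n\to\mu_D$ weakly.

It follows that for each $\mathcal V$ there is $k$ such that $\nu_n\in\mathcal V$ for all $n\ge k$
outside $\NN_1\cup\dots\cup\NN_k$. Proposition \ref{key} now gives (a). The integers prime to a finite
set have positive density. So (b) and (c) follow from (a) by a diagonal choice over a countable base of
neighborhoods.
\end{proof}

Next let $E\subset\C$ be a continuum with more than one point and connected complement. Let $\psi$ map
$|w|>1$ conformally onto $\C\setminus E$, fixing $\infty$. The Faber polynomials of $E$ are defined by
\[
\frac{\psi'(w)}{\psi(w)-z}=\sum_{n\ge0}F_n(z)w^{-n-1}.
\]
Here a prime $p$ is called resonant if $\psi(e^{2\pi i/p}w)$ is an analytic continuation of $\psi$ along a
closed path.

\begin{theorem}\label{faber}
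Suppose that $\psi$ has at least one singularity on $\TT$. Then the three conclusions of Theorem
\ref{main} hold for the normalized zero counting measures of the $F_n$, with the equilibrium measure of
$E$ in place of $\mu_D$.
\end{theorem}

\begin{proof}
Let $g=\log|\psi^{-1}|$ off $E$ and $g=0$ on $E$. Cauchy's integral for $F_n$ shows that every
subharmonic limit $u$ of $\frac1n\log|F_n|$ equals $g$ off $E$ and is at most $0$ on $E$. By upper
semicontinuity $u=0$ on $\partial E$. So either $u=g$, or $u<0$ in some component of the interior of $E$.
In the second case Hartogs' lemma gives a rational disc $B(z_0,\delta)\subset E$ and a rational $c>0$
such that
\begin{equation}\label{fsmall}
|F_n|\le e^{-cn}\quad\text{on }B(z_0,\delta)
\end{equation}
for all large $n$ in the subsequence. As in the previous proof, it suffices to obtain the conclusion of
Proposition \ref{key} for the set of $n$ satisfying (\ref{fsmall}).

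Put $D(t)=1/(\psi(1/t)-z_0)$. This series has radius of convergence $1$, so $U(0)=0$, and it has the same
resonant primes as $\psi$. Integration of the generating function gives
\[
F_n(z)-F_n(z_0)=\sum_{j=1}^n\frac nj(z-z_0)^j\,[t^n]D^j .
\]
So (\ref{fsmall}) implies $|[t^n]D^j|\le\delta^{-j}e^{-cn}$. By (\ref{taylor}), $|q_n(x)|\le e^{-cn/2}$
for $|x|<c\delta/4$ and large $n$. Proposition \ref{key} applies with $a=-c/2$.
\end{proof}

\section{Determination of the Density in Two Examples}

For the Euler polynomials, and for the Appell families of \cite{bg}, the zeros concentrate on curves. A
natural boundary can spread them over an open set.

\begin{proposition}\label{disc}
Let $D$ be holomorphic in $\DD$, with $|D'|\le K$ and with $\TT$ as natural boundary. Then
\[
U(x)=\max_{|t|=1}\Re(xD(t))\qquad(|x|<1/K).
\]
For $D(t)=t+\sum_{k\ge2}8^{-k}t^{2^k}$, the measure $\mu_D$ has a positive density with respect to area on
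$0<|x|<12/13$. So the zero attractor contains a disc.
\end{proposition}

\begin{proof}
For $|x|<1/K$ the map $w(t)=te^{-xD(t)}$ satisfies $\Re(tw'/w)>0$ in $\DD$. It is therefore univalent, and
$|w|$ increases along radii. Hence $R(x)\ge\min_{\TT}|w|$. If the inequality were strict, Lemma
\ref{transfer} would continue $D$ across a point where the minimum is attained. This proves the formula.

In the example $\TT$ is a natural boundary by Hadamard's gap theorem, and we may take $K=13/12$. The
coefficients $d_n$ of $D$ satisfy $\sum_{n\ge2}n^2|d_n|=1/2<1$. So $D(\TT)$ is a convex $C^2$ curve with
positive curvature. We have $U(\rho e^{i\theta})=\rho\,h(\theta)$, where $h(-\theta)$ is the support
function of this curve. Thus
\[
d\mu_D=\frac1{2\pi}\big(h(\theta)+h''(\theta)\big)\,d\rho\,d\theta\qquad(\rho<12/13),
\]
and $h+h''>0$ is the radius of curvature.
\end{proof}

The second example shows that both exceptions in Theorem \ref{main} are needed. Its polynomials are
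Laguerre polynomials with a varying negative parameter. Kuijlaars and McLaughlin \cite{km} showed that the
zeros of such polynomials are sensitive to the distance from the parameter to the integers.

\begin{proposition}\label{sharp}
Let $0<\theta<1$, and let $D$ be the inverse of $T(\zeta)=\zeta(1-\zeta)^{-\theta}$.

\noindent{\rm (a)} If $\theta=1/p$ with $p$ prime, then $p$ is resonant, and no sequence of multiples of $p$
gives $\nu_n\to\mu_D$.

\noindent{\rm (b)} If $\theta$ is irrational and $\operatorname{dist}(n\theta,\Z)\le e^{-n^2}$ for infinitely
many $n$, then no prime is resonant, but the full sequence $\nu_n$ does not converge.
\end{proposition}

\begin{proof}
The continuations of $T$ are the functions $e^{2\pi ik\theta}T$, which identifies the resonant primes. By
(\ref{qn}),
\[
q_n(x)=\frac1n[\zeta^{n-1}]\,e^{nx\zeta}(1-\zeta)^{n\theta}.
\]
Stirling's formula gives $U(0)=\theta\log\theta+(1-\theta)\log(1-\theta)>-\infty$. So $\mu_D$ has no atom
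at $0$.

If $n\theta$ is replaced by the nearest integer $k$, the polynomial above is $O(C^n|x|^{n-1-k})$ on
$|x|\le1$. For the integers $n$ named in (a) and (b), this replacement changes it by $O(C^ne^{-n^2})$. Hence
every limit $u$ of $u_n$ along these integers satisfies $u(x)\le C+(1-\theta)\log|x|$ on $|x|<1$. The
corresponding limit of $\nu_n$ has mass at least $1-\theta$ at the origin, so it is not $\mu_D$. In case (b),
Theorem \ref{main} gives another subsequence which does converge to $\mu_D$.
\end{proof}

\end{document}
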